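\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\def\p{\partial}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\In}{\mathrm{in}}
\newcommand{\Out}{\mathrm{out}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}
\title{Completeness of the dressing scheme for the symmetric 4+4-dimensional heavenly type equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the dressing scheme of Bogdanov and Konopelchenko for the TED equation produces every holomorphic solution near every point where the associated two-form is nonzero, with dressing data unique up to gauge. On a zero set of codimension at least three, a solution is produced if and only if the two-form factorises. Every dressed solution is locally a uniform limit of algebraic finite-pole solutions. Explicit examples show that none of the three hypotheses (factorisation, codimension, analyticity) can be dropped. The completeness and density theorems hold also in $2N+2N$ dimensions.
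\end{abstract}

\section{Introduction}
The 4+4-dimensional TED equation of Konopelchenko and Schief \cite{KS} is
\be
\omega_{12}\omega_{34}+\omega_{23}\omega_{14}+\omega_{31}\omega_{24}=0,
\qquad \omega_{ij}=\Theta_{x^iy^j}-\Theta_{x^jy^i}.
\label{TED}
\ee
It is multidimensionally consistent, has the general and six-dimensional heavenly equations among its reductions \cite{KS}, and describes a class of K\"ahler metrics on tangent bundles of affine manifolds \cite{SHK}. Its Lax distribution is spanned by the vector fields
\be
V_{ijk}=\omega_{ij}D_k+\omega_{jk}D_i+\omega_{ki}D_j,
\qquad D_i=\p_{y^i}-\lambda\p_{x^i}.
\label{Lax}
\ee

Bogdanov and Konopelchenko \cite{BK}, continuing \cite{BK05,BP}, showed that a nonlinear Riemann--Hilbert or $\dbar$ problem produces solutions of (\ref{TED}). For delta-function data they obtained special solutions defined by finitely many implicit equations, of the type found by Gindikin and Takasaki \cite{Gin,Tak}. They also observed that the data are functions of seven variables, which matches the freedom in a general solution. This count does not say which solutions are produced. For hyper-K\"ahler metrics the answer is given by the nonlinear graviton construction \cite{Pen,Tak,DM}. For (\ref{TED}) we know of no such converse. Here the auxiliary variables $q,p$ of the scheme are absent from the equation, and the Lax distribution is singular where $\omega=0$.

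We prove the following.
\begin{enumerate}
\item Every holomorphic germ of a solution with $\omega(0)\ne0$ is produced by dressing. If the zero set of $\omega$ has codimension at least three, the germ is produced if and only if $\omega_{ij}=a_ib_j-a_jb_i$ with holomorphic $a_i,b_i$ (Theorem \ref{Tcomplete}).
\item Every dressed germ is a uniform limit of special solutions of \cite{BK} with polynomial data. In particular, algebraic solutions are dense among the germs with $\omega(0)\neq0$ (Theorem \ref{Tdense}).
\item The first statement is sharp. It fails without factorisation, in codimension two, and for smooth real solutions (Propositions \ref{Phol} and \ref{Psmooth}).
\end{enumerate}
Where $\omega\ne0$, the proof of the first statement adapts Penrose's construction. At zeros of $\omega$ it uses Malgrange's singular Frobenius theorem \cite{Mal}, which has been applied to decomposable two-forms, for example, in \cite{CL}. The second statement combines approximation by symplectic shears \cite{For} with a discretisation of the Riemann--Hilbert problem. The smooth counterexample follows Nirenberg's perturbation of the Lewy operator \cite{Nir}.

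Wave functions are constructed in section \ref{SecWave}, and completeness is proved in section \ref{SecDress}. Section \ref{SecDense} treats the special solutions, section \ref{SecEx} the counterexamples, and section \ref{SecN} the $2N+2N$-dimensional case.

\section{Wave functions of equation (\ref{TED})}
\label{SecWave}
\subsection*{Generating relation}
Unless stated otherwise, functions are holomorphic and solutions are germs at $x=y=0$. Put $\phi=x+\lambda y$. In the coordinates $(\lambda,\phi,y)$ the field $D_i$ is $\p/\p y^i$. Since $\omega_{ij}=D_j\Theta_{x^i}-D_i\Theta_{x^j}$, the form $\frac12\omega_{ij}dy^i\wedge dy^j$ is closed at fixed $\lambda,\phi$. We denote both this form and its matrix by $\omega$.

For $\Psi=(Q,P)^T$ let $D\Psi$ be the $2\times4$ matrix with columns $D_i\Psi$, and let $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. We use the generating relation of \cite{BK} in the form
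\be
(D\Psi)^TJ\,D\Psi=\omega,\qquad\text{that is,}\qquad
D_iQ\,D_jP-D_jQ\,D_iP=\omega_{ij}.
\label{Gen}
\ee
It implies (\ref{TED}) and $V_{ijk}\Psi=0$.

Let $S=\{\omega=0\}$; the empty set has infinite codimension. We say that $\omega$ \emph{factorises} if $\omega=A^TJA$ for a holomorphic $2\times4$ matrix $A(x,y)$. Then $A$ has rank two exactly off $S$, and there $\ker A=\ker\omega$. If $\omega(0)\ne0$, factorisation is automatic: when $\omega_{12}(0)\neq0$, equation (\ref{TED}) allows us to take the rows $(\omega_{1j}/\omega_{12})$ and $(\omega_{2j})$. A nonempty rank-drop locus of a $2\times4$ matrix has codimension at most three, and generically exactly three.

\subsection*{First integrals}
We use the following theorem of Malgrange \cite{Mal}. \emph{Let $\alpha_1,\dots,\alpha_m$ be germs of one-forms and $\Omega=\alpha_1\wedge\dots\wedge\alpha_m$. If $d\alpha_k\wedge\Omega=0$ for all $k$ and $\{\Omega=0\}$ has codimension at least three, then the module generated by the $\alpha_k$ has a basis $df_1,\dots,df_m$.}

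The next lemma is also known \cite{Mal,MT}; we include a proof.

\begin{lem}\label{Lcomp}
Let $\pi:(\C^d,0)\to(\C^m,0)$ be a submersion off an analytic set $C$ of codimension at least two. If $dg\wedge d\pi_1\wedge\dots\wedge d\pi_m=0$, then $g=G\circ\pi$ for a unique holomorphic germ $G$.
\end{lem}
\begin{proof}
Off $C$, $g$ is locally a function of $\pi$, so the derivatives $g_\alpha=\p^\alpha g/\p\pi^\alpha$ are well defined. They extend across $C$, all to one fixed ball. Take a disc centred at $0$ in a complex line, with boundary disjoint from $C$. Cauchy estimates in finitely many submersion charts give $|g_\alpha|\le K\alpha!R^{|\alpha|}$ on this boundary, and hence at $0$. So $G(t)=\sum g_\alpha(0)t^\alpha/\alpha!$ converges. For $h=g-G\circ\pi$ we have $h_\alpha(0)=0$ and $dh_\alpha=\sum_k h_{\alpha+e_k}d\pi_k$ for all $\alpha$. By induction all $h_\alpha$ vanish at $0$ to every order, so $h=0$. Uniqueness holds because the image of any neighbourhood of $0$ has interior points.
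\end{proof}

\subsection*{Construction of wave functions}
\begin{prop}\label{Pwave}
Let $\omega=A^TJA$ and $\codim S\ge3$. Then (\ref{Gen}) has solutions $\Psi_\In$ and $\Psi_\Out=O(\lambda^{-1})$, holomorphic near $\{|\lambda|\le1\}\times0$ and $\{1\le|\lambda|\le\infty\}\times0$ respectively, each satisfying
\be
\Psi(\lambda,0)=0,\qquad D\Psi=MA,\qquad M(\lambda,0)=I
\label{norm}
\ee
with a holomorphic $2\times2$ matrix $M(\lambda,x,y)$.
\end{prop}
\begin{proof}
\emph{Step 1: local first integrals.} Off $S$, the forms $d\lambda$, $d\phi^i$, $A^a_idy^i$ annihilate the kernel of $\omega$ on the planes $\lambda,\phi=\mathrm{const}$. This kernel is involutive because $\omega$ is closed. The wedge product of these seven forms vanishes exactly on $\C\times S$. So Malgrange's theorem applies at each point $(\lambda_0,0)$. Since $d\lambda,d\phi^i$ are part of a basis of the module, they can be exchanged for five of the exact generators. The remaining two give a vector $f=(f^1,f^2)^T$ with $Df=MA$ and $M$ invertible. Subtracting $f(\lambda,0)$, we make $f$ vanish at $x=y=0$.

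\emph{Step 2: patching.} Cover the closed unit disc by finitely many charts with such data $f_a,M_a$. The map $(\lambda,\phi,f_a)$ has critical set $\C\times S$. By Lemma \ref{Lcomp}, on overlaps
$$
f_b=F_{ba}(\lambda,\phi,f_a),\qquad \p F_{ba}/\p f_a=M_bM_a^{-1},
$$
and uniqueness gives the cocycle condition. These maps glue the charts into a seven-dimensional complex manifold $Z$. (To make it Hausdorff, restrict to a small sublevel set of $|\phi|^2+\sum\theta_a(\lambda)|f_a|^2$, where $\theta_a$ is a partition of unity.) The equations $\phi=f_a=0$ define a disc $\Delta=\{|\lambda|<1+\varepsilon\}$ in $Z$. A Stein submanifold has a Stein neighbourhood \cite{Siu}, so we may assume that $Z$ is Stein.

Let $\mathcal I$ be the ideal sheaf of $\Delta$. The components of $M_a(\lambda,0)^{-1}f_a$ define global sections of $\mathcal I/(\mathcal I^2+(\phi))$. By Cartan's Theorem B they lift to sections of $\mathcal I$. Pulling these back, we obtain a single vector $f$, holomorphic near $\{|\lambda|\le1\}\times0$, that satisfies (\ref{norm}).

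\emph{Step 3: canonical coordinates.} At fixed $\lambda,\phi$ we have $\omega=c\,df^1\wedge df^2$ with $c=1/\det M$. As $\omega$ is closed, Lemma \ref{Lcomp} gives $c=c(\lambda,\phi,f)$, and $c(\lambda,0,0)=1$. Then
$$
Q_\In=\int_0^{f^1}c(\lambda,\phi,t,f^2)\,dt,\qquad P_\In=f^2
$$
satisfy (\ref{Gen}) and (\ref{norm}).

\emph{Step 4: the outer disc.} The change of variables $(\lambda,x,y)\mapsto(-\lambda^{-1},y,-x)$ preserves $\omega_{ij}$, and replaces $D_i$ by $\lambda^{-1}D_i$ and $\phi$ by $\lambda^{-1}\phi$. Steps 1--3 in the new variables, with the same $A$, give a vector $\hat\Psi$. Put $\Psi_\Out=\lambda^{-1}\hat\Psi$.
\end{proof}

\begin{Rem}
If $\omega_{12}(0)\ne0$, Steps 1 and 2 reduce to ordinary differential equations. The leaves of the Lax distribution are transversal to $\{y^3=y^4=0\}$ for every finite $\lambda$. One takes for $f$ the values of $(y^1,y^2)$ at the point of intersection, and multiplies by $M(\lambda,0)^{-1}$.
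\end{Rem}

\section{Dressing scheme and its completeness}
\label{SecDress}
\subsection*{Riemann--Hilbert problem}
We write the problem of \cite{BK} in terms of a generating function. A \emph{dressing function} is a function $W(\lambda,Q,P,\phi)$, holomorphic near the circle $\{|\lambda|=1,\ Q=P=\phi=0\}$, whose first and second derivatives in $Q,P$ vanish on this circle. The problem is to find $\Psi_\In$ and $\Psi_\Out$, holomorphic inside and outside the unit circle, such that
\be
\begin{gathered}
Q_\In-Q_\Out=W_P,\qquad P_\In-P_\Out=-W_Q,\\
Q_\Out=q+u\lambda^{-1}+\dots,\qquad P_\Out=p+v\lambda^{-1}+\dots,
\end{gathered}
\label{RH}
\ee
where $W$ is evaluated at $(\lambda,Q_\In,P_\Out,\phi)$. Equivalently, $\Psi_\In=T(\lambda,\Psi_\Out,\phi)$ for a map $T$ that is symplectic in $\Psi$.

Let $\mathcal A$ be a thin closed annulus about the unit circle, and $\mathcal B(\mathcal A)$ the Banach space of functions continuous on $\mathcal A$ and holomorphic inside it. The projections $(\cdot)_+$ and $(\cdot)_-$ to nonnegative and negative powers of $\lambda$ are bounded on this space. Problem (\ref{RH}) reads $Q_\In=q+(W_P)_+$, $P_\Out=p+(W_Q)_-$. By the implicit function theorem it has a unique small solution, holomorphic in $(x,y,q,p)$. Put
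\be
\Theta_W=\frac1{2\pi\ii}\oint\bigl(W-(Q_\In-q)(P_\Out-p)\bigr)\,d\lambda.
\label{action}
\ee
We call a germ $\Theta(x,y)$ \emph{dressed} if $\Theta=\Theta_W|_{q=p=0}$ for some $W$.

The next proposition is the direct statement of \cite{BK} in this form. The expression of a potential as a critical value goes back at least to \cite{BK05}; see also \cite{AMS}.

\begin{prop}\label{Pdirect}
Both $\Psi_\In$ and $\Psi_\Out$ satisfy (\ref{Gen}) with $\Theta=\Theta_W$. Moreover,
\be
\omega_{ij}=u_{x^i}v_{x^j}-u_{x^j}v_{x^i},
\label{uv}
\ee
and $\Theta_W$ solves the six-dimensional heavenly equations
\be
\Theta_{x^iy^j}-\Theta_{x^jy^i}=\{\Theta_{x^i},\Theta_{x^j}\},
\qquad \{f,g\}=f_qg_p-f_pg_q.
\label{6D}
\ee
\end{prop}
\begin{proof}
Problem (\ref{RH}) says that (\ref{action}) is stationary with respect to $Q_\In$ and $P_\Out-p$. Hence
$$
\Theta_{x^i}=\frac1{2\pi\ii}\oint W_{\phi^i}\,d\lambda,\qquad \Theta_q=v,\qquad\Theta_p=-u.
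$$
Put $\chi_{i,\In}=(W_{\phi^i})_+$ and $\chi_{i,\Out}=-(W_{\phi^i})_-=-\Theta_{x^i}\lambda^{-1}+\dots$. Let $d$ be the differential at fixed $\lambda$. The identity $ddW=0$ says that $dQ\wedge dP+d\chi_i\wedge d\phi^i$ has no jump on the circle. By Liouville's theorem it equals its value at infinity,
\be
dQ\wedge dP+d\chi_i\wedge d\phi^i=dq\wedge dp+dy^i\wedge d\Theta_{x^i}.
\label{Liou}
\ee
Evaluation on $(D_i,D_j)$ gives (\ref{Gen}). Letting $\lambda\to\infty$ we get (\ref{uv}), and hence (\ref{6D}).
\end{proof}

\subsection*{Completeness}
To recover $\Theta$ itself, and not only $\omega$, we need the classical contour integral solution of John's equations \cite{John}.

\begin{lem}\label{Lker}
If $h_{x^iy^j}=h_{x^jy^i}$ for all $i,j$, then $h=\frac1{2\pi\ii}\oint W_0(\lambda,\phi)\,d\lambda$ for some $W_0$ holomorphic near $\{|\lambda|=1,\ \phi=0\}$.
\end{lem}
\begin{proof}
By the equations, $\p_x^\alpha\p_y^\beta h(0)$ depends only on $\gamma=\alpha+\beta$ and $k=|\beta|$. Call it $c_{\gamma,k}$. Then $|c_{\gamma,k}|\le K\gamma!R^{|\gamma|}$, so
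$W_0=\sum_\gamma\sum_{k=0}^{|\gamma|}c_{\gamma,k}\lambda^{-k-1}\phi^\gamma/\gamma!$
converges. Its contour integral is the Taylor series of $h$.
\end{proof}

\begin{thm}\label{Tcomplete}
Let $\Theta$ be a holomorphic germ of a solution of (\ref{TED}) with $\codim S\ge3$. Then $\Theta$ is dressed if and only if $\omega$ factorises. In particular, every germ with $\omega(0)\neq0$ is dressed.
\end{thm}
\begin{proof}
Necessity follows from (\ref{uv}). Conversely, take $\Psi_\In,\Psi_\Out$ from Proposition \ref{Pwave}. Near the unit circle, Lemma \ref{Lcomp} gives
\be
\Psi_\In=T(\lambda,\Psi_\Out,\phi),\qquad T(\lambda,0,0)=0,\qquad T_\Psi(\lambda,0,0)=I,
\label{T}
\ee
because $T_\Psi=M_\In M_\Out^{-1}$. Both vectors satisfy (\ref{Gen}), and $D\Psi_\Out$ has rank two off $S$. Hence $T$ is symplectic in $\Psi$.

By (\ref{T}), $Q_\In$ and $P_\Out$ are coordinates on the graph of $T(\lambda,\cdot\,,\phi)$. On this graph the form
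$$
(P_\Out-P_\In)\,dQ_\In+(Q_\In-Q_\Out)\,dP_\Out
$$
is closed. Let $W(\lambda,Q_\In,P_\Out,\phi)$ be its primitive vanishing at $Q_\In=P_\Out=0$. By (\ref{T}) this is a dressing function, and $\Psi_\In,\Psi_\Out$ form the small solution of (\ref{RH}) with $q=p=0$.

By Proposition \ref{Pdirect}, $\Theta_W|_{q=p=0}$ and $\Theta$ have the same $\omega$. Their difference is therefore given by Lemma \ref{Lker}. Adding the corresponding $W_0$ to $W$ leaves (\ref{RH}) unchanged and makes the two potentials equal.
\end{proof}

The data are unique up to gauge. Call $G(\lambda,\Psi,\phi)$ an \emph{inner gauge} if it is holomorphic near $\{|\lambda|\le1\}\times0$, symplectic in $\Psi$, and vanishes at $\Psi=\phi=0$. An \emph{outer gauge} is a map $\lambda^{-1}G(\lambda^{-1},\lambda\Psi,\lambda^{-1}\phi)$, where $G$ is an inner gauge.

\begin{prop}
Let $W$ give $\omega$ at $q=p=0$, with $\codim S\ge2$. Another dressing function $W'$ gives the same $\omega$ if and only if $T'=G_\In\circ T\circ G_\Out^{-1}$ for an inner gauge $G_\In$ and an outer gauge $G_\Out$.
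\end{prop}
\begin{proof}
Suppose the forms agree. By (\ref{Gen}), the rows of $D\Psi$ and of $D\Psi'$ span the same space off $S$. Lemma \ref{Lcomp} gives $\Psi'_\In=G_\In(\lambda,\Psi_\In,\phi)$ and, in the variables of Step 4, $\Psi'_\Out=G_\Out(\lambda,\Psi_\Out,\phi)$. These maps are symplectic by (\ref{Gen}), and $T'\circ G_\Out=G_\In\circ T$ by uniqueness in the lemma. Conversely, gauges carry the small solution for $T$ to the small solution for $T'$, and they preserve the left side of (\ref{Gen}).
\end{proof}

\subsection*{Connection with the six-dimensional heavenly equation}
In \cite{BK}, equation (\ref{TED}) is interpreted as a superposition principle for the system (\ref{6D}). The following statement needs no hypothesis on $S$.

\begin{prop}\label{P6D}
A germ $\Theta(x,y)$ is dressed if and only if it is the restriction to $q=p=0$ of a holomorphic solution of the system (\ref{6D}). In particular, every solution of (\ref{TED}) with $\omega(0)\ne0$ extends to a solution of (\ref{6D}).
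\end{prop}
\begin{proof}
One direction is Proposition \ref{Pdirect}. Given a solution of (\ref{6D}), the fields $L_i=D_i+\{\Theta_{x^i},\cdot\,\}$ commute. Let $\Psi_\In$ solve $L_i\Psi=0$ with $\Psi=(q,p)$ at $y=0$. Let $\Psi_\Out$ solve $\lambda^{-1}L_i\Psi=0$ with $\Psi=(q,p)$ at $x=0$. These vectors are holomorphic for $|\lambda|<2$ and $\frac12<|\lambda|\le\infty$ respectively, and $\Psi_\Out=(q,p)$ at $\lambda=\infty$.

Each $L_i$ is a derivation of the bracket, so both maps $(q,p)\mapsto\Psi$ are symplectic. Hence the left side of (\ref{Gen}) equals $\{\Theta_{x^i},\Theta_{x^j}\}=\omega_{ij}$. The functions $\lambda,\phi,\Psi_\Out$ form a complete set of first integrals. So $\Psi_\In=T(\lambda,\Psi_\Out,\phi)$, where $T$ is symplectic and is the identity for $\phi=0$. Now set $q=p=0$ and continue from (\ref{T}) as in the proof of Theorem \ref{Tcomplete}.
\end{proof}

\subsection*{The $\dbar$ problem}
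From now on $q=p=0$. For $0\le t\le1$ let $\Psi_t=T_t(\lambda,\Psi_0,\phi)$ be the map generated by $tW$. Its generating function is $Q_tP_0-tW(\lambda,Q_t,P_0,\phi)$. By the Hamilton--Jacobi equation, $T_t$ is the flow of the Hamiltonian
$H_t(\lambda,Q_t,P_t,\phi)=W(\lambda,Q_t,P_0,\phi)$. We extend this flow by the action variable $s$:
\be
\dot Q=H_P,\qquad \dot P=-H_Q,\qquad \dot s=H-PH_P.
\label{flow}
\ee
The derivative of the generating function along a trajectory is $-\dot s$. So if $s_0=0$, then $s_1=W-(Q_1-Q_0)P_0$. Since $\oint Q_\Out P_\Out\,d\lambda=0$, we get
\be
\Theta_W=\frac1{2\pi\ii}\oint s_1(\lambda,\Psi_\Out,\phi)\,d\lambda.
\label{s}
\ee

Let $t(|\lambda|)$ be a smooth function decreasing from $1$ at $|\lambda|\le1-\varepsilon$ to $0$ at $|\lambda|\ge1$. Interpolate between $\Psi_\In$ and $\Psi_\Out$ by $\Psi=T_{t(|\lambda|)}(\lambda,\Psi_\Out,\phi)$, and put $\mathcal W=(\dbar t)H_t$. Then
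$$
\dbar Q=\mathcal W_P,\qquad\dbar P=-\mathcal W_Q,\qquad
\Theta_W=\frac1{2\pi\ii}\iint(P\,\dbar Q-\mathcal W)\,d\bar\lambda\wedge d\lambda.
$$
The last formula follows from (\ref{s}) by moving the contour in $\oint\dot s_t\,d\lambda$ to the circle on which $t(|\lambda|)=t$. These are the $\dbar$ problem and the potential of \cite{BK}, up to the sign convention for the area element. Thus the $\dbar$ scheme also produces every dressed germ.

\section{Density of special solutions}
\label{SecDense}
Take finitely many distinct points $\mu_j,\nu_i\in\C$ and functions $F_j(Q,\phi)$, $G_i(P,\phi)$. The special solutions of \cite{BK} are defined by
\be
\begin{gathered}
Q=\sum_i\frac{f_i}{\lambda-\nu_i},\qquad P=\sum_j\frac{g_j}{\lambda-\mu_j},\\
f_i=-\p_PG_i\big|_{\lambda=\nu_i},\qquad g_j=\p_QF_j\big|_{\lambda=\mu_j},
\end{gathered}
\label{impl}
\ee
\be
\Theta=\sum_jF_j\big|_{\lambda=\mu_j}+\sum_iG_i\big|_{\lambda=\nu_i}
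+\sum_{i,j}\frac{f_ig_j}{\nu_i-\mu_j}.
\label{special}
\ee
We have reversed both signs in the implicit equations of \cite{BK}, so that they make (\ref{special}) stationary in $f,g$. To check that $\Theta$ solves (\ref{TED}), put
$$
\chi=-\sum_j\frac{\p_\phi F_j|_{\lambda=\mu_j}}{\lambda-\mu_j}-\sum_i\frac{\p_\phi G_i|_{\lambda=\nu_i}}{\lambda-\nu_i}.
$$
The residues of the left side of (\ref{Liou}) are $-ddF_j=0$ and $-ddG_i=0$. Stationarity gives $\chi=-\Theta_x\lambda^{-1}+\dots$. So (\ref{Liou}), (\ref{Gen}) and (\ref{uv}) hold.

The data $F_j,G_i$ depend on only five variables. Nevertheless these solutions are dense.

\begin{thm}\label{Tdense}
Every dressed germ is, on some fixed polydisc about the origin, a uniform limit of holomorphic solutions (\ref{special}) with polynomial $F_j,G_i$. These solutions are algebraic functions of $x,y$.
\end{thm}
\begin{proof}
We use the following consequence of the Cauchy estimates and the contraction principle. Suppose a holomorphic equation in a Banach space has a holomorphic family of nondegenerate solutions (those with invertible linearisation) near a compact set of parameters. Then any sequence of equations converging to it uniformly near this family eventually has such families too, and they converge uniformly to the given one.

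\emph{Step 1: shears.} A \emph{shear} is the time-one map of (\ref{flow}) for a Hamiltonian that is a polynomial in $\lambda^{\pm1}$, $\phi$ and only one of $Q,P$. We claim that $(T,s_1)$ is a uniform limit of compositions of shears, for $\lambda\in\mathcal A$ and $(\Psi,\phi)$ in a small polydisc. This is a parametric form of the argument of \cite{For}.

Freeze $H_t$ on short time intervals and truncate its Taylor--Laurent series. This reduces the claim to flows of polynomial Hamiltonians. Such a Hamiltonian is a sum of terms $c(\lambda,\phi)(Q+bP)^k$ with constant $b$, because these powers span the binary forms of degree $k$. By the Lie--Trotter formula it suffices to treat one term. The vector field (\ref{flow}) is the unique field that preserves the form $ds+P\,dQ$ and on which this form takes the value $H$. Hence the flow of $c(Q+bP)^k$, including $s$, is conjugate to the flow of $cQ^k$ by the shear with Hamiltonian $bP^2/2$. The claim follows.

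\emph{Step 2: replacing the jump.} Problem (\ref{RH}) is the equation
\be
\bigl(T(\lambda,\Psi_\Out,\phi)\bigr)_-=0,\qquad \Psi_\Out\in\mathcal B(\mathcal A)_-^2.
\label{Tminus}
\ee
Its linearisation at $x=y=0$ is the identity. So its solution is nondegenerate near a small closed polydisc $K$ in the variables $x,y$. By Step 1 we may replace $(T,s_1)$ by a composition of shears with Hamiltonians $H_1,\dots,H_m$. The solution remains nondegenerate, and (\ref{s}) changes on $K$ by as little as we wish. It remains to approximate this new function (\ref{s}).

\emph{Step 3: one circle for each shear.} Put $X_k=(\p_PH_k,-\p_QH_k)^T$. Let $\pi_k$ select the variable, $Q$ or $P$, on which $H_k$ depends; then $\pi_kX_k=0$. Define
$$
\Psi_0=\Psi_\Out,\qquad \Psi_k=\Psi_{k-1}+X_k(\lambda,\xi_k,\phi),\qquad \xi_k=\pi_k\Psi_{k-1}=\pi_k\Psi_k,
$$
so that $\Psi_m=\Psi_\In$. Choose circles $\Gamma_k=\{|\lambda|=\rho_k\}$ with $\rho_1>\dots>\rho_m$, lying in the interiors of disjoint closed concentric annuli $\mathcal A_k\subset\mathcal A$.

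Consider the function equal to $\Psi_0$ outside $\Gamma_1$, to $\Psi_k$ between $\Gamma_k$ and $\Gamma_{k+1}$, and to $\Psi_m$ inside $\Gamma_m$. It vanishes at infinity and has jump $X_k$ on $\Gamma_k$. By Cauchy's formula,
\be
\xi_k(\lambda)=\sum_{l\ne k}\frac1{2\pi\ii}\oint_{\Gamma_l}
\frac{\pi_kX_l(\zeta,\xi_l(\zeta),x+\zeta y)}{\zeta-\lambda}\,d\zeta,
\qquad\lambda\in\mathcal A_k.
\label{inteq}
\ee
The singular integral is absent because $\pi_kX_k=0$.

We regard (\ref{inteq}) as an equation in $\bigoplus_k\mathcal B(\mathcal A_k)$ and show that its solution is nondegenerate. By Montel's theorem the linearisation is the identity plus a compact operator. A vector in its kernel gives, through the same Cauchy integrals, functions $\delta\Psi_k$ related across $\Gamma_k$ by the Jacobian matrix of the $k$-th shear. These matrices are invertible, with entries in $\mathcal B(\mathcal A)$. So all $\delta\Psi_k$ continue to $\mathcal A$, and $\delta\Psi_0$ lies in the kernel of the linearisation of (\ref{Tminus}). Hence they all vanish.

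\emph{Step 4: quadrature.} Replace each integral $\frac1{2\pi\ii}\oint_{\Gamma_l}h\,d\zeta$ in (\ref{inteq}) by the sum of $\zeta h(\zeta)/L$ over the $L$ roots of $\zeta^L=\rho_l^L$. For $h\in\mathcal B(\mathcal A_l)$ the error is $O(\kappa^L)\|h\|$ with $\kappa<1$, as the Laurent series shows. So the discretised equations converge to (\ref{inteq}) uniformly on bounded sets. For large $L$ they have nondegenerate solutions, which converge to $(\xi_k)$ uniformly on $K$.

The discretised equations are exactly (\ref{impl}). The nodes on circles with $\pi_l\Psi=Q$ are the $\mu_j$, with $F_j=\mu_jH_l|_{\lambda=\mu_j}/L$. The other nodes are the $\nu_i$, with $G_i=\nu_iH_l|_{\lambda=\nu_i}/L$.

Finally, $s_1=\sum_k(H_k-P\,\p_PH_k)$, where the $k$-th term is evaluated at $\xi_k$. In (\ref{s}), integrate the $k$-th term over $\Gamma_k$. The same quadrature gives $\sum F_j+\sum G_i+\sum f_iP(\nu_i)$, which is (\ref{special}). This proves convergence. The functions $f_i,g_j$ form a nondegenerate solution of a polynomial system, so they and $\Theta$ are algebraic.
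\end{proof}

\section{Solutions outside the dressing scheme}
\label{SecEx}
Any function independent of $x^4,y^4$ solves (\ref{TED}), since then $\omega_{i4}=0$. All our examples are of this kind.

\subsection*{Holomorphic solutions}
\begin{prop}\label{Phol}
{\rm(a)} The solution $\Theta=x^3(x^2y^1-x^1y^2)$ has $\codim S=3$ and is not dressed. On any polydisc about the origin, every solution sufficiently close to it has a point at which $\omega$ does not factorise. In particular, it is not a limit of special solutions.

{\rm(b)} For $\Theta=x^1x^2y^3+\frac12(x^1)^2x^2y^2$, the form $\omega$ factorises and $\codim S=2$, but $\Theta$ is not dressed.
\end{prop}
\begin{proof}
Consider the vector field $X=(\omega_{23},\omega_{31},\omega_{12})$ on $\C^3=\{x^4=0,\ y=0\}$.

(a) Here $X=(x^1,x^2,-2x^3)$. Its nondegenerate zero persists under small perturbations. If $\omega$ factorises at a zero of $X$, then $X=a\times b$ there. If both $a$ and $b$ vanish at that point, then $dX=0$. If, say, $a\ne0$, then differentiating $a\cdot X=0$ gives $a\cdot dX=0$. In either case the zero is degenerate. Dressed and special solutions factorise by (\ref{uv}).

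(b) Here $X=(x^1,-x^2,x^1x^2)$, and $A$ has rows $(x^2,x^1,0,0)$ and $(0,x^1,1,0)$. If $\Theta$ were dressed, (\ref{uv}) would give $X=\nabla u\times\nabla v$, so $Xu=Xv=0$. Decompose $u$ by the weight $k=\deg_{x^1}-\deg_{x^2}$. Then $ku_k+x^1x^2\p_{x^3}u_k=0$. For $k\neq0$, the terms of lowest total degree show that $u_k=0$. For $k=0$ we get $\p_{x^3}u_0=0$. So $u$, and likewise $v$, is a function of $x^1x^2$. This gives $X=0$, a contradiction.
\end{proof}

\subsection*{A smooth real solution}
Let $B_j\subset\mathbb R^3$, $j\ge4$, be the open ball with centre $(r_j,0,0)$ and radius $r_j/2$, where $r_j=1/j!$. Let $g\ge0$ be a smooth function that is positive exactly on $\bigcup B_j$. Define on $\mathbb R^8$
\be
\Theta=x^1y^2+\tfrac12y^1(x^3)^2-\int_0^{x^3}\!\!\int_0^{y^2}g(a,y^3,t)\,dt\,da.
\label{smooth}
\ee
Then $\omega_{12}=1$, $\omega_{31}=x^3$ and $\omega_{23}=g(x^3,y^3,y^2)$.

\begin{prop}\label{Psmooth}
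For the solution (\ref{smooth}) and any non-real $\lambda$, relation (\ref{Gen}) has no $C^1$ solution near the origin.
\end{prop}
The dressing scheme, in either form, supplies solutions of (\ref{Gen}) for an open set of $\lambda\in\C$. So it does not produce (\ref{smooth}), although $\omega$ vanishes nowhere.

\begin{proof}
We show that $D_1\psi(0)=0$ for every $C^1$ solution of $V_{123}\psi=0$. Applied to $Q$ and $P$, this contradicts $\omega_{12}=1$.

The equation reads $L\psi=-gD_1\psi$, with $L=D_3+x^3D_2$. The field $L$ is tangent to the manifold $x^1=y^1=x^4=y^4=0$, $x^2=(x^3)^2/2$. In the coordinates $(a,b,t)=(x^3,y^3,y^2)$ on it, $L=\p_b-\lambda\p_a+a\p_t$. It annihilates
$$
z=a+\lambda b,\qquad w=t+a^2/(2\lambda)+\kappa z^2.
$$
Since $a=\gamma z+\bar\gamma\bar z$ for some $\gamma\ne0$, we can choose the constant $\kappa$ so that $\operatorname{Im}w=c|z|^2$ with real $c\ne0$. In the coordinates $z$ and $\tau=\operatorname{Re}w$,
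$$
L=(\bar\lambda-\lambda)(\p_{\bar z}-\ii cz\p_\tau).
$$
Put $U(\tau,\sigma)=\oint_{|z|^2=\sigma}\psi\,dz$. By Stokes' theorem,
\be
(\p_\sigma-\ii c\,\p_\tau)U=\frac{\ii}{\bar\lambda-\lambda}\int_0^{2\pi}L\psi\,d\theta,
\qquad z=\sqrt\sigma e^{\ii\theta}.
\label{U}
\ee

On $B_j$, $|z|$ is comparable to $r_j$ and $\tau=O(r_j)$. Since $r_{j+1}/r_j\to0$, for large $j$ the images of the $B_j$ in the half-plane $\sigma>0$ lie inside disjoint closed rectangles $R_j$ that shrink to the origin. Take a small box $|\tau|<\delta$, $0<\sigma<\delta'$ that contains the $R_j$ with $j\ge j_0$ and misses the images of the other balls.

The complement of the rectangles in this box is connected. By (\ref{U}), $U$ is holomorphic there in $\tau+\ii c\sigma$. Also $U$ vanishes at $\sigma=0$, so by the reflection principle it vanishes on the whole complement. Integrating (\ref{U}) over $R_j$ gives
$$
\int_{B_j}g\,D_1\psi\,da\,db\,dt=0.
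$$
Since $g>0$ on $B_j$ and the balls shrink to the origin, $D_1\psi(0)=0$.
\end{proof}

\section{$2N+2N$-dimensional generalisation}
\label{SecN}
Let $x,y\in\C^n$, and consider the system
\be
\rank\omega\le2r,\qquad\omega_{ij}=\Theta_{x^iy^j}-\Theta_{x^jy^i}.
\label{rank}
\ee
For $n=2N$, $r=N-1$ this is the $2N+2N$-dimensional equation $\operatorname{pf}\omega=0$ of \cite{KS}. For $r=1$, $n>4$ it is the compatible system of TED equations of \cite{KS,SHK}.

Now $Q,P,q,p\in\C^r$, products of such vectors are scalar products, and $J$ is the standard $2r\times2r$ symplectic matrix. The matrix $A$ in a factorisation has size $2r\times n$, and $S=\{\rank\omega<2r\}$. Formulae (\ref{RH}), (\ref{action}), (\ref{impl}) and (\ref{special}) keep their form.

\begin{thm}
Theorems \ref{Tcomplete} and \ref{Tdense} and Propositions \ref{Pwave}--\ref{P6D} hold for the system (\ref{rank}), with the condition $\omega(0)\ne0$ replaced by $\rank\omega(0)=2r$. Moreover, every germ of constant rank is dressed. Hence every holomorphic solution on a connected domain is dressed, and is locally a limit of algebraic special solutions, at all points outside a proper analytic subset.
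\end{thm}
\begin{proof}
The proofs above use $r=1$ in three places.

First, if $\rank\omega(0)=2r$, then $\omega$ factorises by symplectic Gram--Schmidt reduction over the local ring.

Second, in Step 3 of Proposition \ref{Pwave} we now have $\omega=\frac12C_{ab}\,df^a\wedge df^b$ at fixed $\lambda,\phi$, with $C=M^{-T}JM^{-1}$. Off $S$ this form is closed and its kernel is tangent to the fibres of $f$, so it is locally a pull-back under $f$. By Lemma \ref{Lcomp}, the $C_{ab}$ are functions of $(\lambda,\phi,f)$. They define a closed form in the variables $f$, equal to $J$ at $\phi=f=0$. Moser's proof of the Darboux theorem, with the radial primitive of $C-J$, depends holomorphically on $\lambda,\phi$. It gives canonical coordinates $\Psi(\lambda,\phi,f)$ with $\Psi(\lambda,0,f)=f+O(|f|^2)$, as required.

Third, in Step 1 of Theorem \ref{Tdense} we use the terms $c(\lambda,\phi)\,(a\cdot(Q+BP))^k$, with $a\in\C^r$ and $B$ a constant symmetric matrix. Every linear form $a\cdot Q+b\cdot P$ with $a\ne0$ can be written as $a\cdot(Q+BP)$. So these powers span all forms of degree $k$. The conjugating shear has Hamiltonian $\frac12P\cdot BP$.

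If the rank is constant and equal to $2r'<2r$, apply the result with $r'$ and let $W$ be independent of the remaining variables; for $r'=0$ this is Lemma \ref{Lker}. Finally, on a connected domain the rank is constant off a proper analytic subset.
\end{proof}

All these results are local. When $\codim S\le2$, Proposition \ref{P6D} still characterises the dressed germs, but we have no algebraic criterion in that case.

\end{document}
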